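# A short proof of Sarkar's theorem on co-doubly commuting submodules of $H^2(\mathbb D^n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sarkar computed the cross commutators of the submodules of $H^2(\mathbb D^n)$ with doubly commuting quotient, and determined when they are compact. His proof rests on a separate classification of these quotients. We prove both results from the definitions, using Taylor coefficients and two classical one-variable facts. We also give short proofs of his results on Beurling–Lax–Halmos functions and rigidity, and correct the degenerate cases and a Hilbert–Schmidt constant in the original statements.

## 1. The theorem

Let $n\ge 2$ and $H=H^2(\mathbb D^n)=H^2(\mathbb D)^{\otimes n}$. Write $M_j$ for multiplication by $z_j$ on $H$, and $m$ for multiplication by $z$ on $H^2(\mathbb D)$. Note that $M_k^*M_j=M_jM_k^*$ for $k\ne j$.

A *submodule* is a closed subspace $S\subseteq H$ invariant under every $M_j$. Let $Q=S^\perp$, let $P$ be the orthogonal projection onto $Q$, and put
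$$R_j=M_j|_S,\qquad C_j=PM_j|_Q .$$
Then $Q$ is invariant under every $M_j^*$, and $C_j^*=M_j^*|_Q$. The submodule $S$ is called

- *co-doubly commuting* if $C_k^*C_j=C_jC_k^*$ for all $k\neq j$;
- *essentially doubly commuting* if the *cross commutators* $[R_i^*,R_j]$, $i<j$, are all compact.

We exclude $S=H$, which has codimension zero and vanishing cross commutators.

**Theorem.** *Let $S\ne H$ be a co-doubly commuting submodule.*

**(a)** *There are one-variable functions $\theta_1,\dots,\theta_n$, each zero or nonconstant inner, such that*
$$S=\sum_{j=1}^n\theta_j(z_j)H,\qquad Q=Q_1\otimes\cdots\otimes Q_n,\qquad Q_j=H^2(\mathbb D)\ominus\theta_jH^2(\mathbb D).$$

**(b)** *Let $p_j$ be the orthogonal projection onto $Q_j$, and put*
$$a_j=(I-p_j)mp_j,\qquad d_j=\dim Q_j,\qquad \delta_j=(1-|\theta_j(0)|^2)^{1/2}.$$
*For $i<j$, the operator $[R_i^*,R_j]$, extended by zero on $Q$, equals*
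$$p_1\otimes\cdots\otimes \underset{(i)}{a_i^*}\otimes\cdots\otimes \underset{(j)}{a_j}\otimes\cdots\otimes p_n, \tag{1}$$
*with $p_k$ in each position $k\neq i,j$. It is zero if $\theta_i=0$ or $\theta_j=0$. Otherwise it is $\delta_i\delta_j>0$ times a partial isometry of rank*
$$N_{ij}=\prod_{k\ne i,j}d_k\in\{1,2,\dots,\infty\}.$$
*In that case its norm is $\delta_i\delta_j$ and its Hilbert–Schmidt norm is $\delta_i\delta_j\sqrt{N_{ij}}$.*

**(c)** *If $n=2$, the cross commutator has rank at most one. If at most one $\theta_j$ is nonzero, all cross commutators vanish. In every other case the following are equivalent:*

1. *$S$ is essentially doubly commuting;*
2. *all cross commutators are Hilbert–Schmidt;*
3. *all cross commutators have finite rank;*
4. *every $\theta_j$ is a finite Blaschke product;*
5. *$S$ has finite codimension.*

Parts (b) and (c) are the main result of [9]: Theorem 2.5 and its corollaries, in the numbering of the arXiv version. Our statement makes the degenerate cases explicit and contains two necessary corrections to that version.

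- The submodule $z_1H$ is co-doubly commuting and has infinite codimension. Its cross commutators vanish, since it is unitarily equivalent to $H$. So the case of at most one nonzero $\theta_j$ must be excepted in the abstract and in Corollaries 2.7 and 2.8 of [9].
- The factor $\sqrt{N_{ij}}$ is missing in [9, Corollary 2.6(2)]. For $n=3$ and $S=z_1H+z_2H+z_3^2H$, the operator $[R_1^*,R_2]$ sends $z_1\mapsto z_2$ and $z_1z_3\mapsto z_2z_3$. Its Hilbert–Schmidt norm is $\sqrt2$, not $1$.

## 2. Earlier proofs and what is new

For $n=2$, part (a) is due to Izuchi, Nakazi and Seto [7], and the commutator result is due to R. Yang (see the attribution in [9]). Sarkar proved (a) for all $n$ in [8] and used it in [9] to prove (b) and (c). Chattopadhyay, Das and Sarkar [4] extended the classification, the commutator formula and the compactness criterion to a class of spaces that includes weighted Bergman spaces.

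Most of the work lies in (a). The proofs for general $n$ known to us take three routes.

- **Reducing subspaces.** The proof in [8] classifies the reducing subspaces of a tuple of shifts, then those of a compressed shift tensored with the identity, and then splits off one variable at a time. The proof in [4] follows this scheme, using the commutation theorem for tensor products of von Neumann algebras.
- **Dilations.** Bhattacharyya, Narayanan and Sarkar [3] use isometric dilations and Sz.-Nagy–Foias characteristic functions. Dan and Guo [5] develop dilation theory to treat infinitely many variables.
- **Ultraweak density.** Barik, Jain and Panja [2] deduce (a) from a factorization theorem for operators whose hereditary polynomials are ultraweakly dense. They use the irreducibility of all restrictions of such operators to invariant subspaces.

Several of these papers prove more general results, which we do not claim to recover.

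**The main new point is the proof of (a).** Double commutativity makes the range of $[M_j,P]$, which lies in $S$, invariant under the backward shifts in the other variables. Taking Taylor coefficients twice then shows that $S$ is generated by its one-variable functions. The argument needs no induction on $n$, reducing subspaces, irreducibility, dilations or operator algebras.

The same operators $[M_j,P]$ give (1) as a product of two elementary tensors. This replaces the long expansion of $I-P$ in [9].

Some ingredients are familiar. The one-variable subspaces of $S$ appear in the bidisc work [7]. The alternating-sum formula in our lemma is standard and is used in [3, 4, 8]. Identity (4) below and the rank-one description of $a_j$ are in [9], and [4] also computes cross commutators from the tensor form of $Q$. We prove everything we need from this list.

The proof of the theorem quotes only two results of function theory:

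- **Beurling's theorem.** Every closed $m$-invariant subspace of $H^2(\mathbb D)$ is $\theta H^2(\mathbb D)$, with $\theta$ inner or zero.
- Such a subspace has finite codimension if and only if $\theta$ is a finite Blaschke product.

## 3. Proof of the theorem

For $J\subseteq\{1,\dots,n\}$, every $f\in H$ has an orthogonal expansion $f=\sum_{\alpha\in\mathbb Z_+^J}z^\alpha f_\alpha$, in which the $f_\alpha\in H$ do not depend on the variables $z_k$, $k\in J$. We call the $f_\alpha$ the *$J$-coefficients* of $f$.

**Lemma.** *Let $S$ be a submodule, and let $V\subseteq S$ satisfy $M_k^*V\subseteq V$ for all $k\in J$. Then the $J$-coefficients of every $f\in V$ lie in $S$.*

*Proof.* The operator $I-M_kM_k^*$ sets $z_k=0$. Hence, in multi-index notation,
$$f_\alpha=\Big(\prod_{k\in J}(I-M_kM_k^*)\Big)M^{*\alpha}f=\sum_{\beta\in\{0,1\}^J}(-1)^{|\beta|}z^\beta M^{*(\alpha+\beta)}f .$$
Up to sign, each term is a monomial times an element of $V$, so it lies in $S$. ∎

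Since $S$ is invariant, $PM_j=PM_jP$. Put
$$A_j=M_jP-PM_j=(I-P)M_jP .$$

### Proof of (a)

By Beurling's theorem,
$$\{g\in H^2(\mathbb D): g(z_j)\in S\}=\theta_jH^2(\mathbb D),$$
with $\theta_j$ inner or zero. Since $S\ne H$, we have $1\notin S$, so $\theta_j$ is not a nonzero constant. Let $S_0$ be the closure of $\sum_j\theta_j(z_j)H$. It is a submodule contained in $S$, and we claim that $S_0=S$.

For $f\in Q$ we have $A_jf=M_jf-C_jf\in S$. For $k\ne j$, double commutativity gives
$$M_k^*A_jf=M_jC_k^*f-C_k^*C_jf=M_jC_k^*f-C_jC_k^*f=A_jC_k^*f. \tag{2}$$
So the lemma applies to $V=A_jQ$ and $J=\{k:k\neq j\}$. The $J$-coefficients of an element of $A_jQ$ thus lie in $S$. They depend only on $z_j$, so they lie in $S_0$. Hence $A_jQ\subseteq S_0$, and therefore $M_jQ\subseteq Q\oplus S_0$.

It follows that $Q\oplus S_0$ is a submodule, so its orthogonal complement $S\ominus S_0$ is invariant under every $M_k^*$. Apply the lemma again, with $V=S\ominus S_0$ and $J=\{1,\dots,n\}$. The Taylor coefficients of any $f\in S\ominus S_0$ are constants lying in $S$, so they are zero. This proves $S=S_0$.

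Consequently $Q=\bigcap_j(\theta_j(z_j)H)^\perp$. The projections $P_j=I\otimes\cdots\otimes p_j\otimes\cdots\otimes I$ onto these $n$ spaces commute, so
$$P=P_1\cdots P_n=p_1\otimes\cdots\otimes p_n. \tag{3}$$
The telescoping identity $I-P=\sum_j(I-P_j)P_1\cdots P_{j-1}$ shows that $S=\sum_j\theta_j(z_j)H$, with no closure needed. ∎

### Proof of (b)

For $f\in S$ and $i\neq j$,
$$
\begin{aligned}
{}[R_i^*,R_j]f&=(I-P)M_jM_i^*f-(I-P)M_j(I-P)M_i^*f\\
&=(I-P)M_jPM_i^*f=A_jA_i^*f .
\end{aligned}\tag{4}
$$
Also $A_jA_i^*$ vanishes on $Q$. Since $[m,p_j]=a_j$, formula (3) gives
$$A_j=[M_j,P]=p_1\otimes\cdots\otimes a_j\otimes\cdots\otimes p_n .$$
Multiply $A_j$ and $A_i^*$ factor by factor, using $p_ia_i^*=a_i^*$ and $a_jp_j=a_j$. This gives (1).

If $\theta_j=0$, then $p_j=I$ and $a_j=0$. If $\theta_j$ is inner, then for $g\in H^2(\mathbb D)$,
$$m^*(\theta_jg)=g(0)\,m^*\theta_j+\theta_j\,m^*g .$$
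Here $m^*\theta_j\in Q_j$, because $\langle m^*\theta_j,\theta_jh\rangle=\langle 1,zh\rangle=0$ for all $h\in H^2(\mathbb D)$. So $a_j^*=p_jm^*(I-p_j)$ vanishes on $Q_j$ and sends $\theta_jg$ to $g(0)m^*\theta_j$. That is,
$$a_j^*=\langle\,\cdot\,,\theta_j\rangle\, m^*\theta_j,\qquad\text{where }\ \|\theta_j\|=1,\quad \|m^*\theta_j\|=\delta_j>0 .$$
Thus $a_j/\delta_j$ is a partial isometry of rank one. A tensor product of partial isometries is a partial isometry, and ranks multiply. Every $d_k$ is at least $1$, since $Q\ne\{0\}$. The remaining assertions now follow from (1). ∎

### Proof of (c)

The first two assertions are immediate from (b). So let $n\geq3$ and, after relabelling, $\theta_1,\theta_2\ne0$.

A partial isometry is compact only if it has finite rank, so conditions 1–3 are equivalent. Conditions 4 and 5 both say that every $d_k$ is finite, and by (b) this implies condition 3.

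Conversely, assume condition 3. Applying (b) to the pair $(1,2)$ shows that $d_3,\dots,d_n$ are finite. In particular $\theta_3\ne0$. Applying (b) to the pairs $(1,3)$ and $(2,3)$ then shows that $d_2$ and $d_1$ are finite. ∎

## 4. The companion results

The proof of the main theorem is complete. We now derive the other principal results of [9], keeping the same notation.

### Rigidity

Two submodules are *unitarily equivalent* if there is a unitary operator between them that commutes with multiplication by every $z_j$. In [9], rigidity is deduced from a theorem of Agrawal, Clark and Douglas [1]. The case needed has a direct proof.

**Corollary 1.** *Let $S$ be as in the theorem, with at least two $\theta_j$ nonzero. If a co-doubly commuting submodule $S'$ is unitarily equivalent to $S$, then $S'=S$.*

*Proof.* Let $U:S\to S'$ be the equivalence, and let $T_j$ be multiplication by $\theta_j(z_j)$ on $H$. The Fejér means of $\theta_j$ converge to it boundedly almost everywhere on the circle. So $T_j$ is a strong limit of polynomials in $M_j$, and $UT_j=T_jU$ on $S$.

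Given $j$, choose $i\ne j$ with $\theta_i\ne0$. For $h\in H$,
$$T_iU(T_jh)=U(T_iT_jh)=T_jU(T_ih).$$
Apply $T_i^*$, which is a left inverse of $T_i$ and commutes with $T_j$. We get $U(T_jh)\in T_jH\subseteq S$. By (a), $S'=US\subseteq S$.

By (b), $S$ has a nonzero cross commutator, and hence so does $S'$. Thus at least two of the functions associated with $S'$ are nonzero, and symmetry gives $S\subseteq S'$. ∎

The hypothesis cannot be dropped. The remaining nonzero co-doubly commuting submodules have the form $\theta(z_j)H$ with $\theta$ inner, and all of these are equivalent to $H$.

### The Beurling–Lax–Halmos function

Regard $H$ as the Hardy space in the variable $z_1$ with values in $H^2(\mathbb D^{n-1})$.

**Corollary 2.** *A nonzero submodule $S$ of $H^2(\mathbb D^n)$ is co-doubly commuting if and only if, after a permutation of the variables, $S=\Theta H$ with*
$$\Theta(z)=\theta_1(z)\Pi+(I-\Pi).$$
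*Here $\theta_1$ is inner and $\Pi=p_2\otimes\cdots\otimes p_n$ is a tensor product of orthogonal projections on $H^2(\mathbb D)$.*

*Proof.* Any such $\Theta$ is unitary almost everywhere on the circle, so the multiplication operator $M_\Theta$ is an isometry. If $p_1$ projects onto $H^2(\mathbb D)\ominus\theta_1H^2(\mathbb D)$, then
$$M_\Theta M_\Theta^*=(I-p_1)\otimes\Pi+I\otimes(I-\Pi)=I-p_1\otimes\cdots\otimes p_n .$$
Thus $S=\Theta H$ if and only if $P=p_1\otimes\cdots\otimes p_n$.

If $S$ is co-doubly commuting, use (3) and permute the variables so that $\theta_1\ne0$. For $S=H$, take $\theta_1=1$. Conversely, if $P$ has this form, the $C_j$ act on different tensor factors of $Q$, so they doubly commute. ∎

Writing $I-\Pi$ as a telescoping sum gives the formula in [9, Theorem 3.1], which extends a bidisc result of Qin and Yang.

### Essential normality of the quotient

The quotient $Q$ is *essentially normal* if $[C_i^*,C_j]$ is compact for all $i,j$. The following criterion is due to Das, Gorai and Sarkar [6]. Its second alternative is missing from [9, Proposition 2.2 and Corollary 2.8].

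**Corollary 3.** *For $S$ as in the theorem, $Q$ is essentially normal if and only if $\dim Q<\infty$ or at most one $d_j$ exceeds $1$.*

*Proof.* Let $c_j=p_jm|_{Q_j}$ and $q_j=p_j1$. On $Q_j$,
$$I-c_j^*c_j=a_j^*a_j,\qquad I-c_jc_j^*=\langle\,\cdot\,,q_j\rangle q_j ,$$
so $[c_j^*,c_j]$ has finite rank. It is zero if $d_j=1$. Conversely, if it is zero, then $c_j$ commutes with $\langle\,\cdot\,,q_j\rangle q_j$, so $c_jq_j\in\mathbb Cq_j$. The vectors $c_j^rq_j=p_jz^r$, $r\geq0$, have dense span in $Q_j$, so $d_j=1$.

Therefore $[C_j^*,C_j]=I\otimes\cdots\otimes[c_j^*,c_j]\otimes\cdots\otimes I$ is compact exactly when $d_j=1$ or all the other $d_k$ are finite. Requiring this for every $j$ gives the criterion. ∎
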